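# The Liu–Yang formulas for W-type operators from one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yang found closed formulas for the action of the W-type operators $P^{(k)}_m$ on Schur functions and Schur Q-functions. We prove both formulas, for all $k$, all $m$ and all integer index vectors, by applying the residue theorem once to an explicit product. The proof starts from the definitions. It uses no fermions, no relations among the modes of vertex operators, and no straightening rules.

## 1. The theorem

Let $\rho\in\{0,-1\}$. All operators act on $\mathbb C[t]=\mathbb C[t_1,t_2,\dots]$, and on generating series coefficient by coefficient. Write $\partial_n=\partial/\partial t_n$ and

$$
\xi(z)=\sum_{n\ge1}(1-\rho^n)t_nz^n,\qquad
\eta(z)=\sum_{n\ge1}\frac{z^{-n}}{n}\,\partial_n,\qquad
\phi=\xi-\eta .
$$

By Taylor's formula, $T_z=e^{-\eta(z)}$ is the substitution $t_n\mapsto t_n-z^{-n}/n$. For $\lambda\in\mathbb Z^l$ define

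$$
B(z)=\sum_{n\in\mathbb Z}B_nz^n=e^{\xi(z)}T_z,\qquad
B_\lambda=B_{\lambda_1}\cdots B_{\lambda_l},\qquad
H_\lambda=B_\lambda\cdot1 .
$$

As in [LY], $H_\lambda$ is the Schur function $S_\lambda$ when $\rho=0$ and the Schur Q-function $Q_\lambda$ when $\rho=-1$.

Put $J(z)=\phi'(z)$. The W-type operators are defined by

$$
\sum_{m\in\mathbb Z}P^{(k)}_mz^{-m-k}=\ :(\partial_z+J(z))^{k-1}J(z):\qquad(k\ge1).
$$

The colons mean that one computes as if all the $t_n$ and $\partial_n$ commuted, and then writes the $\partial_n$ on the right.

Let $\epsilon_i$ be the $i$-th unit vector. For $n\in\mathbb Z$ put

$$
[n]_k=n(n-1)\cdots(n-k+1),\qquad
d_k(n)=k!\,\frac{(-1)^{k-1}}{2^k}\sum_{j=0}^{k-1}(-2)^j\binom nj ,
$$

where $[n]_0=1$ and $\binom nj=[n]_j/j!$.

**Theorem** (Liu–Yang [LY, Theorems 1.1 and 1.2]). *Let $k\ge1$, $m\in\mathbb Z$ and $\lambda\in\mathbb Z^l$. For $\rho=-1$,*

$$
\begin{aligned}
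P^{(k)}_mQ_\lambda={}&\sum_{i=1}^l 2\big(d_k(\lambda_i-m)-(-1)^md_k(-\lambda_i)\big)\,Q_{\lambda-m\epsilon_i}\\
&+\delta_{m<0}\sum_{a=0}^{-m}(-1)^{m-a}d_k(a)\,Q_{(\lambda,a,-m-a)} .
\end{aligned}\tag{Q}
$$

*For $\rho=0$,*

$$
\begin{aligned}
P^{(k)}_mS_\lambda={}&\sum_{i=1}^l k[\lambda_i-m-i]_{k-1}\,S_{\lambda-m\epsilon_i}+\delta_{m,0}[-l]_k\,S_\lambda\\
&+\delta_{m<0}\sum_{a=1}^{-m}(-1)^{m-a}k[a-l-1]_{k-1}\,S_{(\lambda,a,1^{-m-a})}.
\end{aligned}\tag{S}
$$

## 2. Previous proofs and what is new

The case $k=1$ is classical and amounts to the Murnaghan–Nakayama rules [M]. The Virasoro case $k=2$ was treated by Aokage, Shinkawa and Yamada [ASY1, ASY2] and by Liu and Yang [LY2]. Lascoux and Thibon [LT, §3] obtained the case $m=0$ for Schur functions of partitions, in generating-function form.

The only complete written proof of the full theorem that I know is that of [LY]. It introduces dual operators $B^*_n$ and quotes the quadratic relations among the $B_n$ and $B_n^*$. A recursion in $k$ expresses $P^{(k)}_m$ as an infinite quadratic sum in these operators, and a regularized product is introduced to rearrange that sum (Theorem 3.3 and Corollary 3.5 there). The two cases then need different arguments. Formula (Q) uses Clifford commutators (§4.1). Formula (S) uses a straightening lemma, an inductive formula for $B_n^*S_\lambda$, further straightening, and a binomial summation (§5).

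The other natural route is the boson–fermion correspondence, which identifies these operators with fermion bilinears. See [K, Corollary 14.10] and [LT, §3.3] for charged fermions, and [Al, §§2–3] for neutral fermions. That route first needs the Clifford relations and the bilinear expressions, for each of the two kinds of fermion. The action on $H_\lambda$, including the terms coming from the vacuum, must then still be computed.

**What is new here is the proof.** It omits the passage to quadratic expressions, on which both routes depend, and treats (Q) and (S) together. One meromorphic function of $z$ contains the whole theorem:

- Its expansion for large $z$ gives the left sides.
- Its nonzero poles give the sums over $i$.
- Its expansion for small $z$ gives the remaining terms.

No infinite sum needs regularizing, and no index vector is reordered. The coefficients in (Q) and (S) appear as derivatives of elementary functions at $q=1$.

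The tools are classical. The operator $X(z)$ below is the usual two-point vertex operator [K, LT, Al], and (1) is a form of [LY, Lemma 2.1]. The product (3) is the Hall–Littlewood generating function [J; M, III.2]. For $\rho=0$, Step 4 recovers the familiar hook expansion [M, I.3]. The idea of producing $q$-shifts as residues comes from the contour integrals for Macdonald operators [BC, Ag]. These references are for credit only: everything we use is proved below.

## 3. Proof

### Step 1. All $k$ at once

Introduce a parameter $q$ and set

$$
V(z)=\sum_nV_nz^n=e^{\xi(qz)-\xi(z)},\qquad
X(z)=\sum_m X_mz^{-m}=\ :e^{\phi(qz)-\phi(z)}:\ =V(z)\,T_{qz}T_z^{-1}.
$$

Here $V_0=1$ and $V_n=0$ for $n<0$. Each $X_m$ maps $\mathbb C[t]$ into $\mathbb C[q^{\pm1}][t]$.

Inside the colons all symbols commute, so there $\partial_z+J=e^{-\phi}\circ\partial_z\circ e^{\phi}$. Thus

$$
(\partial_z+J)^{k-1}J=(\partial_z+J)^k\,1=e^{-\phi(z)}\partial_z^ke^{\phi(z)}
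=z^{-k}\,\partial_q^k\,e^{\phi(qz)-\phi(z)}\Big|_{q=1},
$$

and hence

$$
P^{(k)}_m=\partial_q^kX_m\big|_{q=1}. \tag{1}
$$

It therefore suffices to compute $X_mH_\lambda$.

### Step 2. Two expansions of one function

The substitution $T_z$ is multiplicative, and

$$
T_z\,e^{\xi(u)}=\kappa(u/z)\,e^{\xi(u)},\qquad
\kappa(x)=\exp\Big(-\sum_{n\ge1}\frac{1-\rho^n}{n}x^n\Big)=\frac{1-x}{1-\rho x}. \tag{2}
$$

Write $u=(u_1,\dots,u_l)$ and $u^\lambda=\prod_i u_i^{\lambda_i}$. Applying (2) to each exponential factor gives

$$
H(u):=\sum_\lambda H_\lambda u^\lambda=B(u_1)\cdots B(u_l)\cdot 1=\prod_{i<j}\kappa(u_j/u_i)\prod_ie^{\xi(u_i)}, \tag{3}
$$

$$
\sum_{\lambda,m}(X_mH_\lambda)\,u^\lambda z^{-m}=X(z)H(u)=H(u)V(z)\prod_j\frac{\kappa(u_j/(qz))}{\kappa(u_j/z)}, \tag{4}
$$

$$
\sum_{\lambda,n}(B_\lambda V_n)\,u^\lambda z^n=B(u_1)\cdots B(u_l)V(z)=H(u)V(z)\prod_j\frac{\kappa(qz/u_j)}{\kappa(z/u_j)}. \tag{5}
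$$

In these identities each $\kappa(x)^{\pm1}$ is expanded as a power series in $x$.

As a rational function, $\kappa(1/x)$ equals $-\kappa(x)/x$ if $\rho=0$, and $-\kappa(x)$ if $\rho=-1$. Therefore

$$
\frac{\kappa(u_j/(qz))}{\kappa(u_j/z)}
=\frac{(qz-u_j)(z-\rho u_j)}{(qz-\rho u_j)(z-u_j)}
=\theta\,\frac{\kappa(qz/u_j)}{\kappa(z/u_j)},
\qquad
\theta=\begin{cases}q^{-1},&\rho=0,\\ 1,&\rho=-1.\end{cases} \tag{6}
$$

So, up to the factor $\theta^l$, the series (4) and (5) are two expansions of the same function.

### Step 3. The residue theorem

Put $\gamma=\kappa(1/q)=\dfrac{q-1}{q-\rho}$. We claim that

$$
\boxed{\,X_mH_\lambda=\theta^{\,l}B_\lambda V_{-m}+(1-\rho)\gamma\sum_{i=1}^l\theta^{\,i-1}\Big(q^{\lambda_i-m}+\rho(-1)^mq^{-\lambda_i}\Big)H_{\lambda-m\epsilon_i}\,} \tag{7}
$$

For $l=0$ this says $X(z)\cdot1=V(z)$, so let $l\ge1$.

Both sides of (7) are polynomials in $t$ with coefficients rational in $q$. It is enough to compare their values when only finitely many $t_n$ are nonzero, $|q|=1$ and $q\neq\pm1$. Evaluate the identities (3)–(5) at such a point, and take $u$ in the domain

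$$
D=\{|u_1|>\dots>|u_l|>0\}.
$$

Now $\xi$ is a polynomial, and the series $\kappa(x)^{\pm1}$ converge absolutely for $|x|<1$. Hence (3) converges absolutely on $D$. So does (4) when $|z|>|u_1|$, and so does (5) when $|z|<|u_l|$.

Let $F_q(z)$ be the meromorphic function on the right of (4). Integrate $F_q(z)z^m\,dz/z$ over a large circle using (4), and over a small circle using (5) and (6). The residue theorem gives

$$
\sum_\lambda\big(X_mH_\lambda-\theta^{\,l}B_\lambda V_{-m}\big)u^\lambda
=\sum_{p\ne0}\operatorname*{Res}_{z=p}F_q(z)\,z^m\frac{dz}z. \tag{8}
$$

By (6), the nonzero poles are the points $u_i$ and, if $\rho=-1$, the points $-u_i/q$. They are distinct and simple.

*The pole $z=u_i$.* The factor $j=i$ of the product in (4), multiplied by $z^m\,dz/z$, has residue $(1-\rho)\gamma\,u_i^m$. The other factors, evaluated at $z=u_i$, replace $u_i$ by $qu_i$ in the product (3):

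- $V(u_i)$ turns $e^{\xi(u_i)}$ into $e^{\xi(qu_i)}$.
- A factor with $j>i$ turns $\kappa(u_j/u_i)$ into $\kappa(u_j/(qu_i))$.
- By (6), a factor with $j<i$ turns $\kappa(u_i/u_j)$ into $\theta\,\kappa(qu_i/u_j)$.

The residue is therefore

$$
(1-\rho)\gamma\,\theta^{\,i-1}u_i^m\,H(u_1,\dots,qu_i,\dots,u_l).
$$

Since $|q|=1$, the shifted point lies in $D$, and the expansion (3) applies to it. The coefficient of $u^\lambda$ in this residue is

$$
(1-\rho)\gamma\,\theta^{\,i-1}q^{\lambda_i-m}H_{\lambda-m\epsilon_i}. \tag{9}
$$

*The pole $z=-u_i/q$, when $\rho=-1$.* Here $\xi$ is odd and $\kappa(-x)=1/\kappa(x)$, so $F_q(z)=F_{1/q}(-qz)$. Substitute $y=-qz$. The residue becomes $(-q)^{-m}$ times the previous one with $q$ replaced by $1/q$. That replacement changes $\gamma$ to $-\gamma$, so by (9) the coefficient of $u^\lambda$ is

$$
-2\gamma\,(-1)^mq^{-\lambda_i}H_{\lambda-m\epsilon_i}. \tag{10}
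$$

Laurent expansions on $D$ are unique. Taking the coefficient of $u^\lambda$ in (8) and using (9) and (10) proves (7).

### Step 4. The polynomials $V_n$

Treat $q$ and $t$ as indeterminates again, and write $e^{-\xi(z)}=\sum_{b\ge0}E_b\,(-z)^b$. By (2),

$$
B(qz)\,e^{-\xi(z)}=\gamma^{-1}V(z),
$$

with $\gamma^{-1}$ expanded in powers of $1/q$. The coefficient of $z^n$ is

$$
\sum_{a\le n}(-1)^{n-a}q^a\,B_aE_{n-a}=\frac{q-\rho}{q-1}\,V_n . \tag{11}
$$

Let $n\ge1$. Then $V_n$ is a polynomial in $q$ that vanishes at $q=1$. So the right side of (11) is a polynomial in $q$, and the terms with $a<0$ vanish:

$$
V_n=\gamma\sum_{a=0}^n(-1)^{n-a}q^a\,B_aE_{n-a}\qquad(n\ge1). \tag{12}
$$

It remains to identify the $E_b$.

- If $\rho=-1$, then $e^{-\xi(z)}=e^{\xi(-z)}=B(-z)\cdot1$. Thus $E_b=Q_{(b)}$.
- If $\rho=0$, then $V_n|_{q=0}=(-1)^nE_n$, so the right side of (11) is $(-1)^{n-1}E_n\,q+O(q^2)$. The coefficient of $q^0$ shows that the term $a=0$ vanishes. The coefficient of $q^1$ gives $E_n=B_1E_{n-1}$. Since $E_0=1$, we get $E_b=S_{(1^b)}$.

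### Step 5. Differentiation

Substitute (12) into (7). For $\rho=-1$ this gives

$$
\begin{aligned}
X_mQ_\lambda={}&2\,\frac{q-1}{q+1}\sum_{i=1}^l\big(q^{\lambda_i-m}-(-1)^mq^{-\lambda_i}\big)Q_{\lambda-m\epsilon_i}+\delta_{m,0}\,Q_\lambda\\
&+\delta_{m<0}\,\frac{q-1}{q+1}\sum_{a=0}^{-m}(-1)^{m-a}q^a\,Q_{(\lambda,a,-m-a)} .
\end{aligned}
$$

For $\rho=0$ it gives

$$
\begin{aligned}
X_mS_\lambda={}&(q-1)\sum_{i=1}^lq^{\lambda_i-m-i}S_{\lambda-m\epsilon_i}+\delta_{m,0}\,q^{-l}S_\lambda\\
&+\delta_{m<0}\,(q-1)\sum_{a=1}^{-m}(-1)^{m-a}q^{a-l-1}S_{(\lambda,a,1^{-m-a})}.
\end{aligned}
$$

For $k\ge1$ and $n\in\mathbb Z$, the operation $\partial_q^k|_{q=1}$ kills constants and sends

$$
q^n\mapsto[n]_k,\qquad (q-1)q^n\mapsto k[n]_{k-1},\qquad \frac{q-1}{q+1}\,q^n\mapsto d_k(n).
$$

For the last of these, put $q=1+x$ and multiply $\frac{x}{2+x}=-\sum_{r\ge1}(-x/2)^r$ by $(1+x)^n$. The coefficient of $x^k$ is $-\sum_{j=0}^{k-1}(-2)^{j-k}\binom nj=d_k(n)/k!$.

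By (1), applying $\partial_q^k|_{q=1}$ to the formulas for $X_mQ_\lambda$ and $X_mS_\lambda$ gives (Q) and (S). $\qquad\blacksquare$

## 4. A remark on other values of $\rho$

Identities (1)–(5), (11) and (12) hold for every Hall–Littlewood parameter $\rho$. The restriction on $\rho$ first enters in (6). In general, the ratio of the two quotients of $\kappa$ there is

$$
\frac{(z-\rho u_j)(u_j-\rho qz)}{(qz-\rho u_j)(u_j-\rho z)} .
$$

For generic $q$, this is independent of $z$ only when $\rho\in\{0,1,-1\}$. The value $\rho=1$ is degenerate, since then $\xi=0$.

The restriction reflects a real change in the operators. By the theorem, $H_\lambda$ is an eigenvector of $P_0^{(k)}$ when $\rho\in\{0,-1\}$. For general $\rho$,

$$
P^{(2)}_0=2\sum_{n\ge1}(1-\rho^n)\,n\,t_n\partial_n,\qquad
H_{(2)}=(1-\rho^2)t_2+\tfrac12(1-\rho)^2t_1^2 .
$$

The two monomials have eigenvalues $4(1-\rho^2)$ and $4(1-\rho)$. So $H_{(2)}$ is not an eigenvector when $\rho\notin\{0,1,-1\}$.
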